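\documentclass[aip,jcp,preprint,eqsecnum,tightenlines]{revtex4-1}
\usepackage{amssymb,amsmath}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Moment bounds for ionic liquids that remain valid at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second- and fourth-moment sum-rules of an ionic liquid rest on
clustering assumptions that fail at a critical point. We prove
one-sided versions that need no such assumption. For any
three-dimensional electrolyte with hard cores, at any temperature and
activities, the inverse matrix of partial structure factors exceeds its
Coulomb part by at most a constant at small wavenumbers. We also bound
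the thermodynamic derivative that appears in the fourth-moment
sum-rule. Both bounds are uniform in the volume and across phase
transitions. Hence the fourth moment $S_4$ of the Restricted Primitive
Model cannot diverge to $+\infty$ as the critical point is approached
through perfectly screening states. The singularity of the pressure
that was proposed to explain such a divergence cannot occur either.
\end{abstract}

\maketitle

\section{Introduction}

The charge correlations of a classical ionic fluid obey exact
sum-rules, provided that all correlations decay fast
enough \cite{Martin1988}. If the normalized charge structure factor is
expanded as $S_2k^2-S_4k^4+\ldots$, the Stillinger-Lovett (SL)
rule \cite{SL,MartinGruber} says that $S_2=1/k_D^2$, with $k_D$ the
Debye wavenumber. The fourth-moment rule expresses $S_4$ through a
thermodynamic derivative. The required decay has been proved at weak
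coupling \cite{BF,Imbrie}, but it is lost at a gas-liquid critical
point.

Das, Kim, and Fisher \cite{DKF} simulated a finely discretized
Restricted Primitive Model (RPM). They concluded that the SL rule fails
at criticality and that $S_4$ diverges like the compressibility.
Earlier theory \cite{Stell} and soluble spherical
models \cite{AquaFisher} predict such anomalies only for asymmetric
ions.

Fantoni \cite{Fantoni} examined these findings in two ways. One uses
the Ornstein-Zernike (OZ) equation and assumes that the short-range
part of the direct correlation function is regular. The other uses the
sum-rules that Suttorp and van Wonderen \cite{SvW} obtained from the
Born-Green-Yvon (BGY) hierarchy under exponential clustering (see also
Ref.~\onlinecite{AF}). He proposed that $S_4\to+\infty$ reflects a
singular dependence of the pressure on the charge density of a
neutralizing background, and that the critical fluid is an insulator.
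Alastuey and Das \cite{AD} later argued from the BGY hierarchy for an
algebraic tail of the critical charge correlations, and again for a
dielectric critical point. These arguments all assume some behavior of
the correlations in the region where it is in question.

In this work we prove two inequalities directly from the Gibbs measure.
They hold for arbitrary valences, diameters, temperature, and
activities. The first is one half of the regularity assumed in the OZ
approach, and it bounds $S_4$ from above. The second bounds the
thermodynamic side of the fourth-moment rule. Together they exclude the
scenario of Ref.~\onlinecite{Fantoni}. The inequalities are one-sided:
we do not prove that the SL rule holds with equality at criticality.

The closest rigorous results are Mermin's bound
$S(k)\ge k^2/(k^2+k_D^2)$ for the one-component plasma \cite{Mermin},
and the lower bounds on number fluctuations for short-range forces of
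Ginibre \cite{Ginibre} and of Dereudre and Flimmel \cite{DF}. Like
them we use the Schwarz inequality. Mermin's trial function generates a
displacement of the particles. In an electrolyte this would move
cations against anions, and the short-range forces would spoil the
coefficient of $k^2$. We use instead particle insertions, in the spirit
of Widom \cite{Widom}. Since hard cores can forbid an insertion, we
imitate it by a signed combination of allowed moves. This requires
uniform exponential moments of the electric potential. The idea of
controlling the potential by moving charge from high to low potential
appears, for the one-component plasma, in the work of Cohen and
Hern\'andez \cite{CH}, and related mean-value arguments were used by
Thoma \cite{Thoma}.

\section{The ionic fluid model}
\label{sec:model}

We consider $s$ species in a periodic cube $\Omega$ of side $L$ and
volume $V=L^3$. Distances are minimum-image distances, and $B(x,h)$ is
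the open ball of center $x$ and radius $h$. The valences
$\zz=(z_1,\ldots,z_s)$ are integers, at least one positive and one
negative. We choose the unit of charge so that their greatest common
divisor is $1$, and set this unit equal to $1$. The pair-potential is
$z_\alpha z_\gamma v(r)+v^{sr}_{\alpha\gamma}(r)$, where
\begin{equation}
v(r)=\frac1V\sum_{\kk\ne0}\frac{4\pi}{k^2}e^{i\kk\cdot r},
\qquad \kk\in\frac{2\pi}{L}\mathbb Z^3 .
\end{equation}
The short-range part is even in $r$, symmetric in $\alpha,\gamma$, and
satisfies
\begin{equation}\label{sr}
v^{sr}_{\alpha\gamma}(r)=+\infty\quad(|r|<\sigma_{\alpha\gamma}),
\qquad
|v^{sr}_{\alpha\gamma}(r)|\le a_0|r|^{-4}\quad(|r|\ge\sigma_{\alpha\gamma}).
\end{equation}
All $\sigma_{\alpha\gamma}$ are positive, and the largest is our unit
of length. The RPM has $\zz=(1,-1)$, $\sigma_{\alpha\gamma}=1$, and
$a_0=0$.

A configuration $\omega$ is a finite set of particles
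$(\alpha_i,r_i)$. It has charge $Q(\omega)$ and potential energy
$U(\omega)$, and it is {\sl allowed} if $U(\omega)<\infty$. With
activities $\lambda_\alpha>0$, which absorb the Madelung self-energy,
we write
\begin{equation}
\int d\omega=\sum_{N\ge0}\frac1{N!}\sum_{\alpha_1,\ldots,\alpha_N}
\int\prod_{i=1}^N\lambda_{\alpha_i}dr_i,
\qquad
\Xi_Q=\int_{Q(\omega)=Q}d\omega\,e^{-\beta U(\omega)} .
\end{equation}
Averages and probabilities in this grand-canonical ensemble at fixed
charge are denoted by $\av{\ldots}_Q$ and $P_Q$. The omission of
$\kk=0$ from $v$ accounts for a background of charge density $-q$,
where $q=Q/V$. The ordinary electrolyte has $Q=0$.

Let $\rho_\alpha$ be the mean partial densities and $\rho$ their sum.
Put $\bar z^2=\sum_\alpha\rho_\alpha z_\alpha^2/\rho$ and
$k_D^2=4\pi\beta\rho\bar z^2$. For $\kk\ne0$ the partial structure
factors are
\begin{equation}
S_{\alpha\gamma}(\kk)=\frac1{\rho V}
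\av{\hat\rho_\alpha(\kk)^*\hat\rho_\gamma(\kk)}_Q,
\qquad
\hat\rho_\alpha(\kk)=\sum_{i:\,\alpha_i=\alpha}e^{-i\kk\cdot r_i}.
\end{equation}
By inversion symmetry they form a real symmetric matrix $\mathbf S$. As
usual $S_{NN}=\sum S_{\alpha\gamma}$,
$S_{NZ}=\sum z_\gamma S_{\alpha\gamma}$, and
$S_{ZZ}=\sum z_\alpha z_\gamma S_{\alpha\gamma}$.

We fix an arbitrary compact set $\mathcal K\subset(0,\infty)^{s+1}$ of
values of $(\beta,\lambda_1,\ldots,\lambda_s)$. It may contain critical
points, coexistence lines, or solid phases. The positive constants
$C,c$, and those implied by $O(\cdot)$, depend only on $\mathcal K$,
$\zz$, the $\sigma_{\alpha\gamma}$, and $a_0$. They may change from
line to line, but never depend on $L$, $Q$, or $\kk$.

\section{The moment bounds}

\begin{theorem}\label{th1}
There are positive constants $C,k_0,L_0,q_*$ such that, everywhere in
$\mathcal K$, for $L\ge L_0$, $|Q|\le q_*V$, and $0<k\le k_0$, the
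matrix $\mathbf S(\kk)$ is invertible and
\begin{equation}\label{main1}
[\rho\,\mathbf S(\kk)]^{-1}\le\frac{4\pi\beta}{k^2}\,\zz\zz^T+C\,\mathbf I
\end{equation}
in the sense of quadratic forms.
\end{theorem}

\begin{theorem}\label{th2}
Under the same conditions on $L$ and $Q$, everywhere in $\mathcal K$,
\begin{equation}\label{main2}
\Xi_Q^2\le\left(1+\frac CV\right)\Xi_{Q+1}\,\Xi_{Q-1}.
\end{equation}
\end{theorem}

We first draw the consequences for the sum-rules. The theorems are
derived in Section~\ref{sec:virtual}.

\subsection{The Ornstein-Zernike form}

The OZ equation defines the direct correlation functions, and their
short-range parts, by
\begin{equation}
[\rho\,\mathbf S]^{-1}_{\alpha\gamma}
=\frac{\delta_{\alpha\gamma}}{\rho_\alpha}-\hat c_{\alpha\gamma},
\qquad
\hat c_{\alpha\gamma}=\hat c^{sr}_{\alpha\gamma}
-\frac{4\pi\beta z_\alpha z_\gamma}{k^2}.
\end{equation}
Theorem~\ref{th1} thus says that
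$\hat{\mathbf c}^{sr}(\kk)\ge\mathrm{diag}(1/\rho_\alpha)-C\,\mathbf I$.

Since the valences are not all equal, we can fix a real vector
$\mathbf b$ with $\zz\cdot\mathbf b=1$ and $\sum_\alpha b_\alpha=0$.
Then $\sum_\alpha(z_\alpha-t)b_\alpha=1$ for every real $t$. The
Schwarz inequality and Eq.~(\ref{main1}) give
\begin{equation}
1\le\rho\,(S_{ZZ}-2tS_{NZ}+t^2S_{NN})
\left(\frac{4\pi\beta}{k^2}+C|\mathbf b|^2\right).
\end{equation}
We minimize over $t$ and note that the hard cores bound $\rho\bar z^2$.
With a new constant $C_1$ we obtain
\begin{equation}\label{SZZ}
\frac{S_{ZZ}(\kk)}{\bar z^2}\ge\frac{k^2}{k_D^2+C_1k^2}
+\frac{S_{NZ}(\kk)^2}{\bar z^2S_{NN}(\kk)} .
\end{equation}
In particular, the finite-wavenumber estimate of the fourth moment
obeys
\begin{equation}\label{S4k}
S_4(\kk)\equiv\frac1{k^4}\left[\frac{k^2}{k_D^2}
-\frac{S_{ZZ}(\kk)}{\bar z^2}\right]
\le\frac{C_1}{k_D^4}-\frac{S_{NZ}(\kk)^2}{\bar z^2k^4S_{NN}(\kk)} .
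\end{equation}
These inequalities hold in every large box, so they hold for every
thermodynamic limit of the structure factors. They have three
consequences.

(i) In every state of $\mathcal K$ in which
$S_{ZZ}/\bar z^2=k^2/k_D^2-S_4k^4+o(k^4)$, one has
\begin{equation}\label{S4}
k_D^4S_4\le C_1 .
\end{equation}
Away from criticality the simulations \cite{DKF} confirm the SL rule.
Along such states $S_4$ cannot tend to $+\infty$ as
$(T,\rho)\to(T_c,\rho_c)$, at any rate. The constant $C_1$ produced by
our proof is very large. So Eq.~(\ref{S4}) is compatible with a marked
growth of $S_4$ over a finite range of temperatures, but that growth
cannot be extrapolated to a divergence.

(ii) The static dielectric function satisfies
\begin{equation}
\frac1{\epsilon(\kk)}\equiv1-\frac{k_D^2S_{ZZ}(\kk)}{\bar z^2k^2}
\le\frac{C_1k^2}{k_D^2+C_1k^2}.
\end{equation}
This is a bound of the Debye-H\"uckel form, valid at the critical point
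itself. An insulator, for which $1/\epsilon$ has a positive limit as
$k\to0$, would violate it. The SL rule can therefore fail only by
excess, $S_2>1/k_D^2$.

(iii) For asymmetric ions the coupling of charge and density pushes
$S_4$ downwards. Suppose that, in the states of (i), $S_{NN}(\kk)$ has
a limit $S_{NN}(0)$ and $S_{NZ}/(k^2S_{NN})\to g$ as $k\to0$. Then
\begin{equation}
S_4\le\frac{C_1}{k_D^4}-\frac{g^2}{\bar z^2}S_{NN}(0).
\end{equation}
If $g$ stays away from zero, $S_4$ tends to $-\infty$ at least as fast
as $S_{NN}(0)$ diverges. This is a rigorous form of the coupling found
in Refs.~\onlinecite{Stell,AquaFisher}. In the neutral RPM, $g=0$ by
symmetry.

\subsection{The thermodynamic form}

Let $\tilde p(q)$ be any thermodynamic limit of
$(\beta V)^{-1}\ln\Xi_{qV}$, and let
$p=\tilde p-q\,\partial\tilde p/\partial q$ be the pressure. The
fourth-moment sum-rule \cite{SvW,Fantoni} reads
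\begin{equation}\label{rule}
k_D^4S_4=-\beta\rho\bar z^2\,\frac{\partial^2\tilde p}{\partial q^2}.
\end{equation}
Reference~\onlinecite{Fantoni} reconciles it with the simulations by
supposing that, at criticality,
$\partial^2\tilde p/\partial q^2\to-\infty$ as $q\to0^+$, while
$\partial p/\partial q$ has a positive limit.

By Eq.~(\ref{main2}), the second difference of
$(\beta V)^{-1}\ln\Xi_{qV}$ with step $1/V$ is at least
$-C/(\beta V^2)$. Hence $\tilde p(q)+Cq^2/2\beta$ is convex for
$|q|<q_*$. In the sense of distributions,
\begin{equation}
\frac{\partial^2\tilde p}{\partial q^2}\ge-\frac C\beta\quad(|q|<q_*),
\qquad
\frac{\partial p}{\partial q}
=-q\frac{\partial^2\tilde p}{\partial q^2}\le\frac{Cq}{\beta}
\quad(0<q<q_*).
\end{equation}
Both suppositions are thus excluded. We have not used Eq.~(\ref{rule}):
each of its two sides is bounded above separately.

\subsection{The virtual insertion approach}
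\label{sec:virtual}

Fix a smooth radial probability density $\chi$ supported in the unit
ball, and put $v_\chi=v*\chi$. This function has zero mean, and
$|v_\chi(r)|\le C/(1+|r|)$. Let $\mathbf e_\alpha$ be the unit vectors
of $\mathbb Z^s$, and fix $\nn^+\in\mathbb Z^s$ with
$\zz\cdot\nn^+=1$. Let $\mathcal N$ be the finite set of the vectors
$j\mathbf e_\alpha$ and $j\nn^+$ with $j=0,\pm1,\pm2$.

A {\sl pattern} $X$ is a list of at most three pairs
$(x_i,\nn_i)\in\Omega\times\mathcal N$. It stands for the formal
addition of $n_{i,\alpha}$ particles of species $\alpha$ at the point
$x_i$. Its charges are $J_i=\zz\cdot\nn_i$ and its total charge is
$J=\sum_iJ_i$. For a second pattern $Y$, with points $y_j$ and charges
$J'_j$, set
\begin{equation}
D(X,Y)=\sum_{i,j}J_iJ'_j\,v_\chi(x_i-y_j).
\end{equation}
Let $d(X)$ be the smallest distance between two points of the list $X$,
with $d(X)=L/2$ for a single point. Let $d(X,Y)$ be the same quantity
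for the joint list. Finally put
\begin{equation}
\varepsilon(d)=(1+d)^{-4}+V^{-1}.
\end{equation}
What matters is that $\int_\Omega\varepsilon(|r|)\,dr\le C$. The
following statement is proved in the Appendices.

\begin{proposition}\label{prop}
To each pattern $X$ one can associate a real observable $W_X$, and an
event $E_X$ that depends on $X$ only through its points, with the
following properties. Let $L\ge L_0$ and $|Q|\le q_*V$, and let $X,Y$
have the same total charge $J\in\{0,1\}$. Then
\begin{gather}
P_Q(E_X)=1-O(\varepsilon(d(X))),\qquad
\Xi_{Q+J}\av{W_X}_{Q+J}=\Xi_QP_Q(E_X),\label{Pa}\\
\Xi_{Q+J}\av{W_XW_Y}_{Q+J}
=\Xi_{Q-J}\left[e^{\beta D(X,Y)}+O(\varepsilon(d(X,Y)))\right].\label{Pb}
\end{gather}
If $J=0$, then also
\begin{equation}\label{Pc}
\av{W_X\hat\rho_\gamma(\kk)}_Q
=\Big\langle 1_{E_X}\Big[\hat\rho_\gamma(\kk)
+\sum_in_{i,\gamma}e^{-i\kk\cdot x_i}\Big]\Big\rangle_Q+O(k^3).
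\end{equation}
\end{proposition}

The bracket in Eq.~(\ref{Pb}) contains no correlation function of the
fluid, which is why critical fluctuations do no harm. It does contain
the non-integrable terms $D^2$ and $D^3$. We remove them by taking
linear combinations of patterns.

\medskip\noindent{\it Proof of Theorem~\ref{th1}.}
Let $c_{\pm1}=\pm2/3$ and $c_{\pm2}=\mp1/12$, so that
$\sum_jc_jj^l=\delta_{l1}$ for $l=0,1,2,3$. Define
\begin{equation}
W_\alpha(x)=\frac1V\int_\Omega dx'\sum_jc_j\,
W_{((x,j\mathbf e_\alpha),(x',-j\mathbf e_\alpha))}.
\end{equation}
For two such neutral patterns, with labels $(\alpha,j,x,x')$ and
$(\gamma,j',y,y')$, we have $D=jj'z_\alpha z_\gamma w$, where
\[
w=v_\chi(x-y)-v_\chi(x-y')-v_\chi(x'-y)+v_\chi(x'-y').
\]
Let $d$ be the smallest distance among the four points. Since
$|w|\le C/(1+d)$, a Taylor expansion gives
\[
\sum_{j,j'}c_jc_{j'}e^{\beta jj'z_\alpha z_\gamma w}
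=\beta z_\alpha z_\gamma w+O(\varepsilon(d)).
\]
Now average over $x'$ and $y'$. The last three terms of $w$ average to
zero. The error $\varepsilon(d)$ is at most the sum of $\varepsilon$
over the six pairs of points, and each pair containing $x'$ or $y'$
contributes $O(1/V)$. Thus Eq.~(\ref{Pb}) gives
\begin{equation}
\av{W_\alpha(x)W_\gamma(y)}_Q
=\beta z_\alpha z_\gamma v_\chi(x-y)+O(\varepsilon(|x-y|)).
\end{equation}
In Eq.~(\ref{Pc}) the term $1_{E_X}\hat\rho_\gamma$ cancels, because
$\sum_jc_j=0$ and $E_X$ does not depend on $j$. Using Eq.~(\ref{Pa}),
$\int dx'e^{-i\kk\cdot x'}=0$, and $1/V\le k^3$, we get
\begin{equation}
\av{W_\alpha(x)\hat\rho_\gamma(\kk)}_Q
=\delta_{\alpha\gamma}e^{-i\kk\cdot x}+O(k^3).
\end{equation}
Put $\hat W_\alpha=\int dx\,e^{-i\kk\cdot x}W_\alpha(x)$. The Fourier
transform of $v_\chi$ is $4\pi/k^2+O(1)$, so
\begin{align}
\Gamma_{\alpha\gamma}&\equiv V^{-1}\av{\hat W_\alpha^*\hat W_\gamma}_Q
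=\frac{4\pi\beta}{k^2}z_\alpha z_\gamma+O(1),\\
M_{\alpha\gamma}&\equiv V^{-1}\av{\hat W_\alpha^*\hat\rho_\gamma}_Q
=\delta_{\alpha\gamma}+O(k^3).
\end{align}
If $k_0$ is small and $k\le k_0$, then $M$ is invertible and
\[
M^{-1}\Gamma(M^{-1})^\dagger\le\mathbf B
\equiv\frac{4\pi\beta}{k^2}\zz\zz^T+C\,\mathbf I .
\]
The Schwarz inequality reads
$|\mathbf a^\dagger M\mathbf b|^2\le
(\mathbf a^\dagger\Gamma\mathbf a)(\mathbf b^\dagger\rho\mathbf S\mathbf b)$
for all $\mathbf a,\mathbf b\in\mathbb C^s$. The choice
$\mathbf a=(M^{-1})^\dagger\mathbf B^{-1}\mathbf b$ gives
$\mathbf b^\dagger\rho\mathbf S\mathbf b\ge
\mathbf b^\dagger\mathbf B^{-1}\mathbf b$. Hence
$\rho\mathbf S\ge\mathbf B^{-1}>0$, which is Eq.~(\ref{main1}).
\epf

\noindent{\it Proof of Theorem~\ref{th2}.}
On three given points consider the patterns $X_1,X_2,X_3$ with
$\nn_i=J_i\nn^+$ and
\[
(J_1,J_2,J_3)=(1,0,0),\quad(2,-1,0),\quad(1,1,-1).
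\]
Each has total charge $1$. Let
\[
W=\tfrac43\overline{W_{X_1}}-\tfrac16\overline{W_{X_2}}
-\tfrac16\overline{W_{X_3}},
\]
where the bar is the uniform average over all the points. The weights
add up to $1$. The sums $\sum_iJ_i^2$ are $1,5,3$ and the sums
$\sum_iJ_i^3$ are $1,7,1$, so both have weighted sum zero.

Consider a product of at most three factors $v_\chi(x_i-y_j)$. Unless
all factors have the same $(i,j)$, some point occurs exactly once, and
the average vanishes. Therefore
\[
\overline{D^l}=\Big(\sum_iJ_i^l\Big)\Big(\sum_jJ_j'^{\,l}\Big)
\overline{v_\chi^l},\qquad l=1,2,3 .
\]
This is zero for $l=1$, and its weighted sum is zero for $l=2,3$. The
rest of the expansion of $e^{\beta D}$ is $O(\varepsilon(d))$, whose
average is $O(1/V)$. Equations (\ref{Pa}) and (\ref{Pb}) now give
\[
\av{W}_{Q+1}=\frac{\Xi_Q}{\Xi_{Q+1}}[1+O(1/V)],\qquad
\av{W^2}_{Q+1}=\frac{\Xi_{Q-1}}{\Xi_{Q+1}}[1+O(1/V)].
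\]
The inequality $\av W^2\le\av{W^2}$ yields Eq.~(\ref{main2}).
\epf

\section{Conclusions}

We considered a general three-dimensional ionic mixture with hard cores
and proved one-sided forms of the second- and fourth-moment sum-rules.
They require neither clustering nor charge symmetry, and they hold
uniformly through any phase transition.

For the RPM they contradict each of the three features of the
interpretation given in Ref.~\onlinecite{Fantoni}. The fourth moment
does not diverge to $+\infty$ on the approach to criticality, the
derivative $\partial^2\tilde p/\partial q^2$ does not diverge to
$-\infty$, and the critical fluid is not an insulator. Purely soft
cores are outside our hypotheses. The model of Ref.~\onlinecite{AD} is
covered once an arbitrarily small hard core is added to it.

We have not proved a matching upper bound on $S_{ZZ}$. The asymmetric
spherical models \cite{AquaFisher} suggest that none holds for the
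whole class treated here. For the RPM, an excess $S_2>1/k_D^2$ at the
critical point and a divergence $S_4\to-\infty$ remain to be either
established or excluded.

\appendix

\section{Exponential moments of the potential}

By scaling from the unit torus, $|\nabla^lv(r)|\le C|r|^{-1-l}$ for
$0\le l\le3$. Since $\Delta v=4\pi/V$ away from the origin, the
mean-value formula gives
\begin{equation}\label{vchi}
v_\chi(r)-v(r)=O(1/V),\qquad|r|\ge2 .
\end{equation}
Let $\varrho_\omega=\sum_iz_{\alpha_i}\delta_{r_i}$ and
$\phi=\phi_\omega=v_\chi*\varrho_\omega$. Then
\begin{equation}\label{poisson}
\int_\Omega\phi=0,\qquad-\Delta\phi=4\pi(\chi*\varrho_\omega-q).
\end{equation}
For allowed configurations the hard cores imply $|\Delta\phi|\le C$.
Throughout the Appendices $L$ is large compared with all fixed radii.

\begin{lemma}\label{lem:energy}
Let $\omega,\omega'$ be allowed and agree outside at most three balls
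of radius $h$. Then, with $C_h$ depending also on $h$,
\[
\sup|\phi_{\omega'}-\phi_\omega|\le C_h,\qquad
\Big|U(\omega')-U(\omega)
-\int\phi_\omega\,d(\varrho_{\omega'}-\varrho_\omega)\Big|\le C_h .
\]
\end{lemma}
\pf The balls contain a bounded number of particles and $v_\chi$ is
bounded. This gives the first claim. In either configuration, the
mutual energy of these particles and their short-range energy with the
outside are bounded, by Eq.~(\ref{sr}) and the hard cores. At the
position $r$ of any one of them, the Coulomb potential of the outside
particles differs from $\phi_\omega(r)$ by a bounded amount. Indeed,
the particles inside the balls or within distance $2$ of $r$ contribute
a bounded amount to the difference. Each of the $O(V)$ others
contributes $O(1/V)$, by Eq.~(\ref{vchi}).
\epf

Define
\begin{equation}
\Phi^\pm_x=\max_{y\in\Omega}\,[\pm\phi(y)-|y-x|],\qquad
\Phi_x=\max(\Phi_x^+,\Phi_x^-)\ge0 .
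\end{equation}
Thus $|\phi(y)|\le\Phi_x+|y-x|$ for all $y$.

\begin{lemma}\label{lem:moments}
For every $\theta>0$ there are $C_\theta$ and $L_\theta$ such that
$\av{e^{\theta\Phi_x}}_Q\le C_\theta$ whenever $L\ge L_\theta$,
$|Q|\le V/400$, and $\Xi_Q>0$.
\end{lemma}
\pf Let $n$ be a common multiple of the nonzero $|z_\alpha|$, with
$\beta n\ge\theta$ on $\mathcal K$. In this proof the constants may
depend on $n$. Fix $x,x'$ and an allowed $\omega$ of charge $Q$. Let
$y_+$ and $y_-$ attain the maxima in $\Phi_x^+$ and $\Phi_{x'}^-$. The
triangle inequality gives
\begin{equation}\label{cone}
\phi(y)\le\phi(y_+)+|y-y_+|\qquad\text{for all }y.
\end{equation}

{\sl Step 1: the potential varies by a bounded amount near $y_+$.} Fix a
radius $h$. On $B(y_+,2h)$ write $\phi$ as the Newtonian potential of
its source in that ball, which is $O(h^2)$, plus a harmonic function
$\phi_0$. By Eq.~(\ref{cone}), the function
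$\phi(y_+)+2h+Ch^2-\phi_0$ is nonnegative and harmonic there. It is
$O(h+h^2)$ at the center. Harnack's inequality gives
\begin{equation}\label{harnack}
|\phi(y)-\phi(y_+)|\le C_h\qquad(|y-y_+|\le h).
\end{equation}

{\sl Step 2: the charge near $y_+$ can be lowered by exactly $n$.} Let
$h=4b+1$, with $b$ large and depending only on $n$ and the model. We
claim that one can delete a set $\xi$ of particles of $B(y_+,h)$, and
insert a set $\zeta$ in that ball, so that the result is allowed and
has charge $Q-n$. Moreover, the admissible $\zeta$ have
$d\zeta$-measure at least $c$.

If the ball contains at least $sn$ cations, then at least $n$ of them
belong to one species $\alpha$. Delete $n/z_\alpha$ of these and take
$\zeta=\emptyset$, which has measure $1$.

Otherwise let $G(y)=\max(|y-y_+|^{-1}-(4b)^{-1},0)$. Green's formula
and Eq.~(\ref{cone}) give
\[
\int G\,(\chi*\varrho_\omega-q)
=\phi(y_+)-\big[\text{mean of $\phi$ on }\partial B(y_+,4b)\big]\ge-4b .
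\]
The function $\chi*G$ is nonnegative, is bounded independently of $b$,
and vanishes outside $B(y_+,h)$. It is at least $1/(4b)$ on
$B(y_+,2b-1)$. Also $\int G=32\pi b^2/3<34b^2$. The number $N_-$ of
anions in $B(y_+,2b-1)$ therefore satisfies
\[
N_-\le4b\,(34|q|b^2+4b+C)\le0.34\,b^3+O(b^2).
\]
For large $b$, the ball $B(y_+,b+1)$ thus holds at most $b^3/2-n$
charged particles. Delete its neutral particles, if any. Then insert
$n/|z_\gamma|$ anions of a fixed species $\gamma$ in $B(y_+,b)$, one at
a time. Each particle excludes at most a unit ball, so half of
$B(y_+,b)$ is available at every step. This proves the claim.

Reversing all signs, Eq.~(\ref{harnack}) holds near $y_-$, and the
charge in $B(y_-,h)$ can be raised by exactly $n$.

{\sl Step 3: transfer of charge.} For $u,u'\in\Omega$ let
$A=B(u,h+1)\cup B(u',h+1)$ and
\[
F_{u,u'}(\omega)=\sum_{\xi\subset\omega\cap A}
\int_{\zeta\subset A,\;Q(\zeta)=Q(\xi)}d\zeta\;
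e^{-\beta[U((\omega\setminus\xi)\cup\zeta)-U(\omega)]}\ \ge1 .
\]
The identity
$\int d\omega\sum_{\xi\subset\omega}f(\xi,\omega\setminus\xi)
=\int d\xi\int d\omega\,f(\xi,\omega)$, used once in each direction,
gives
\[
\av{F_{u,u'}}_Q\le\Big(\int_{\xi\subset A}d\xi\Big)
\av{2^{|\omega\cap A|}}_Q\le C .
\]
We claim that, if $|u-y_+|<1$ and $|u'-y_-|<1$, then
\[
e^{\beta n[\phi(y_+)-\phi(y_-)]}\le CF_{u,u'}(\omega).
\]
For $|y_+-y_-|\le2h+1$ this follows from Step~1 with radius $2h+1$.
Otherwise the two modifications of Step~2 can be made together. They
preserve the total charge. By Lemma~\ref{lem:energy} and
Eq.~(\ref{harnack}), they change the energy by
$-n[\phi(y_+)-\phi(y_-)]+O(1)$, and the claim follows. Consequently
\[
e^{\beta n(\Phi_x^++\Phi_{x'}^-)}\le C\int du\,du'\,
e^{-\beta n(|u-x|+|u'-x'|)}F_{u,u'}(\omega).
\]
The thermal average of the right-hand side is bounded uniformly in
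$x$, $x'$, and $L$.

Finally $\Phi^-_{x'}\ge-\phi(x')$, so the mean of $\Phi^-_{x'}$ over
$x'$ is nonnegative. Jensen's inequality then gives
$\av{e^{\beta n\Phi_x^+}}_Q\le C$. The same argument applies to
$\Phi^-_x$.
\epf

\section{Imitating an insertion in the presence of hard cores}

The valences have both signs and greatest common divisor $1$. Hence
there are nonnegative integer vectors $\mathbf N^\pm$ with
$\zz\cdot\mathbf N^\pm=\pm1$. Fix integer vectors
$\mathbf m_1,\ldots,\mathbf m_{s-1}$ that span $\zz^\perp$. Fix also an
integer vector $\mathbf N^0\in\zz^\perp$ such that $\mathbf N^0$ and
all $\mathbf N^0+\mathbf m_l$ have positive entries. For each integer
$Q'$, with the sign chosen as that of $Q'$, the compositions
\begin{equation}\label{comp}
|Q'|\mathbf N^\pm+\mathbf N^0,\qquad
|Q'|\mathbf N^\pm+\mathbf N^0+\mathbf m_l
\end{equation}
have charge $Q'$. They contain at most $C_0(|Q'|+1)$ particles, where
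$C_0$ depends only on $\zz$. Set
\[
\kappa=\frac1{16C_0},\qquad
q_1=\min\Big(\frac\kappa{16},\frac1{400}\Big),\qquad q_*=\frac{q_1}2 .
\]
From now on all total charges lie in $[-q_1V,q_1V]$. For large $L$
these sectors are nonempty, since the compositions (\ref{comp}) fit on
a grid of spacing $2$.

Let $Q_R(u)$ be the charge in $B(u,R)$. We fix $R$ so large that
\begin{enumerate}
\item[(R1)] $B(0,R-2)$ contains at least $C_0(2\kappa R^3+1)=R^3/8+C_0$
points of $2\mathbb Z^3$;
\item[(R2)] $|\zz\cdot\nn|\le\kappa R^3$ for all $\nn\in\mathcal N$;
\item[(R3)] $|Q_R(u)-Q_R(u')|\le\kappa R^3/4$ in every allowed
configuration, whenever $|u-u'|\le2$.
\end{enumerate}
The last condition can be met because its left-hand side is $O(R^2)$.

For a family $f=(f_1,\ldots,f_s)$ of polynomials of degree at most
two, write $\zeta(f)=\sum_{(\alpha,r)\in\zeta}f_\alpha(r)$. We regard
$\zz$ as the constant family $f_\alpha=z_\alpha$. Let $\mathcal C(Q')$
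be the set of configurations of charge $Q'$ in $B(0,R-1)$ that respect
the hard cores.

\begin{lemma}\label{lem:K}
Let $|Q'|\le2\kappa R^3$, and let $\mu$ be a real linear functional on
these families with $\mu(\zz)=Q'$. There is a real function $K$ on
$\mathcal C(Q')$, affine in $\mu$, such that for all $f$
\[
\int d\zeta\,K(\zeta)=1,\qquad
\int d\zeta\,K(\zeta)\,\zeta(f)=\mu(f),\qquad
\sup|K|\le C(1+\|\mu\|).
\]
\end{lemma}
\pf The functions $\zeta\mapsto a+\zeta(f)$ form a finite-dimensional
subspace of $L^2(\mathcal C(Q'))$. Suppose that one of them vanishes
almost everywhere. By (R1), each composition (\ref{comp}) is realized
in $\mathcal C(Q')$ by placing the particles anywhere within distance
$1/2$ of distinct points of $2\mathbb Z^3$. Moving one particle shows
that every $f_\alpha$ is constant. Comparing the compositions then
gives $f\cdot\mathbf m_l=0$ for all $l$. So $f=t\zz$ for some $t$, and
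$a=-tQ'$, whence $a+\mu(f)=0$.

It follows that $a+\zeta(f)\mapsto a+\mu(f)$ is a well-defined linear
functional on the subspace. Let $K$ be its Riesz representative. The
bound holds because the subspace has finite dimension, $Q'$ takes
finitely many values, and the activities range over a compact set.
\epf

Call a point $u$ {\sl good} if $|Q_R(u)|\le\kappa R^3$. Among the
points $x+j$ with $j\in\mathbb Z^3$ and $|j|<L/10$, let $u_x$ be the
good point nearest to $x$. Ties are broken by a fixed ordering of
$\mathbb Z^3$. Put $\ell_x=|u_x-x|$, and put $\ell_x=L/10$ if there is
no such point.

\begin{lemma}\label{lem:good}
Every allowed configuration with $|q|\le q_1$ satisfies
$\ell_x^2\le C(1+\Phi_x)$.
\end{lemma}
\pf We may assume $\ell_x>2$. The grid points of $B(x,\ell_x)$ form a
connected set, and none is good. By (R3), $Q_R$ has the same sign at
all of them, say positive. Again by (R3),
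$\chi*Q_R\ge3\kappa R^3/4$ on $B(x,\ell_x-1)$. Let $\psi(y)$ be the
mean of $\phi$ over $B(y,R)$. By Eq.~(\ref{poisson}),
$-\Delta\psi\ge9\kappa/4-4\pi q_1\ge\kappa$ on $B(x,\ell_x-1)$. Hence
\[
\frac\kappa6(\ell_x-1)^2\le\psi(x)
-\big[\text{mean of $\psi$ on }\partial B(x,\ell_x-1)\big]
\le2\Phi_x+\ell_x+2R,
\]
which gives the claim.
\epf

We can now define the {\sl virtual insertion} of $\nn\in\mathcal N$ at
$x$, whenever $u_x$ exists. Remove the content $\xi$ of $B(u_x,R)$.
Replace it by a configuration $\zeta$ in $B(u_x,R-1)$ of charge
$Q(\xi)+\zz\cdot\nn$, with a signed weight $K(\xi,\zeta)\,d\zeta$. The
weight is given by Lemma~\ref{lem:K}, in coordinates centered at $u_x$,
for the functional $\mu(f)=\xi(f)+\sum_\alpha n_\alpha f_\alpha(x)$.
The lemma applies by (R2). We set $K=0$ for all other $\zeta$. Then
\begin{equation}\label{K}
\int d\zeta\,K=1,\qquad
\int d\zeta\,K\,[\zeta(f)-\xi(f)]=\sum_\alpha n_\alpha f_\alpha(x),
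\qquad|K|\le C(1+\ell_x)^2 .
\end{equation}
The new particles lie at distance greater than $1$ from all the
remaining ones. So every replacement takes allowed configurations to
allowed configurations, and changes the charge by exactly
$\zz\cdot\nn$.

\section{Proof of Proposition~\ref{prop}}

{\sl Definition of $W_X$.} For $t\le d(X)/10$, let $E_X^t$ be the event
that $\ell_{x_i}+R<t$ for all $i$. On this event perform the virtual
insertions of all the $\nn_i$ at the $x_i$, and call the result
$\omega'$. For an observable $F$ define
\[
(T_X^tF)(\omega)=1_{E_X^t}(\omega)
\int\prod_id\zeta_i\,K_i(\xi_i,\zeta_i)\,F(\omega').
\]
The event, the points $u_{x_i}$, and the weights depend only on the
particles in the disjoint balls $B(x_i,t)$. Only these balls are
modified.

The measure $d\omega$ factorizes over disjoint regions. Exchanging the
roles of $\xi_i$ and $\zeta_i$ therefore gives
\begin{equation}\label{adj}
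\Xi_Q\av{T_X^tF}_Q=\Xi_{Q+J}\av{W_X^tF}_{Q+J},
\end{equation}
where, for allowed $\omega'$,
\begin{equation}\label{Wdef}
W_X^t(\omega')=\sum_{\{u_i\}}\int\prod_i
d\xi_i\,K_i(\xi_i,\zeta_i)\,1\{u_{x_i}(\omega)=u_i\}\;
e^{-\beta[U(\omega)-U(\omega')]} .
\end{equation}
Here $u_i$ runs over the grid points with $|u_i-x_i|+R<t$, and
$\zeta_i=\omega'\cap B(u_i,R)$. The configuration $\omega$ is obtained
from $\omega'$ by replacing each $\zeta_i$ with
$\xi_i\subset B(u_i,R)$, and only allowed $\omega$ contribute. We define
$W_X$ and $E_X$ by taking $t=d(X)/10$.

{\sl Size of $W_X$.} Let $\Phi_X=\sum_i\Phi_{x_i}(\omega')$. By
Lemma~\ref{lem:energy}, $\Phi_{x_i}(\omega)\le\Phi_{x_i}(\omega')+C$.
By Lemma~\ref{lem:good}, every nonzero term of Eq.~(\ref{Wdef}) then
has $|u_i-x_i|^2\le C(1+\Phi_X)$. So the number of terms and the
weights are polynomially bounded in $\Phi_X$. Also
$|U(\omega)-U(\omega')|\le C(1+\Phi_X)$, by Lemma~\ref{lem:energy}.
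The difference $W_X-W_X^t$ consists of the terms with
$|u_i-x_i|+R\ge t$ for some $i$. Thus
\[
|W_X^t|\le Ce^{C\Phi_X},\qquad
|W_X-W_X^t|\le Ce^{C\Phi_X}\,1\{\Phi_X\ge ct^2-C\}.
\]
We apply Lemma~\ref{lem:moments}, with one fixed large $\theta$, and
H\"older's inequality. In all the sectors concerned this gives
\begin{equation}\label{tails}
\av{(W_X^t)^2}\le C,\qquad
\av{(W_X-W_X^t)^2}\le Ce^{-ct^2},\qquad
P(\ell_x\ge t)\le Ce^{-ct^2}.
\end{equation}
Together with Eq.~(\ref{adj}) for $F=1$, this proves Eq.~(\ref{Pa}).

Take in particular the one-point patterns $(x,\pm\nn^+)$. For large $L$
they give
$\Xi_{Q'}/2\le\Xi_{Q'\pm1}\av{W_X}_{Q'\pm1}\le C\,\Xi_{Q'\pm1}$ for any
two adjacent sectors. Hence
\begin{equation}\label{ratio}
c\le\Xi_{Q\pm1}/\Xi_Q\le C .
\end{equation}

{\sl Proof of Eq.~(\ref{Pc}).} Take $F=\hat\rho_\gamma(\kk)$ in
Eq.~(\ref{adj}). In the $i$th replacement, expand $e^{-i\kk\cdot r}$ to
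second order about $x_i$. By Eq.~(\ref{K}), the Taylor polynomial
contributes $n_{i,\gamma}e^{-i\kk\cdot x_i}$ and the remainder
contributes $O(k^3(1+\ell_{x_i})^5)$. The average of the latter is
$O(k^3)$, by Eq.~(\ref{tails}).

{\sl Proof of Eq.~(\ref{Pb}).} Put $d=d(X,Y)$ and $t=d/10$. If
$t\le R$, the claim follows from Eqs.~(\ref{tails}) and (\ref{ratio}),
since $D$ is bounded. Suppose that $t>R$. By the same equations we may
replace $W_X,W_Y$ by $W_X^t,W_Y^t$, with an error
$\Xi_{Q-J}\,O(e^{-cd^2})$.

Write a configuration as $(a,b,o)$, where $a$ is its part in
$\bigcup_iB(x_i,t)$, $b$ is its part in $\bigcup_jB(y_j,t)$, and $o$ is
the rest. The two regions are more than a unit distance apart, so no
hard-core constraint links $a$ to $b$. The operators $T_X^t$ and
$T_Y^t$ act through signed kernels $\tau(a,da')$ and $\tau'(b,db')$.

Insert Eq.~(\ref{Wdef}) for both factors in the integral of
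$e^{-\beta U}W_X^tW_Y^t$ over the configurations $(a',b',o)$ of charge
$Q+J$. The three Boltzmann factors combine through
\begin{equation}
U(a,b',o)+U(a',b,o)-U(a',b',o)=U(a,b,o)-I .
\end{equation}
Here $I$ is the mutual pair energy of the signed configurations $a'-a$
and $b'-b$. Since replacements respect the hard cores, the three
configurations on the left are allowed if and only if $(a,b,o)$ is
allowed. The latter has charge $Q-J$. We obtain the exact identity
\begin{equation}\label{exact}
\Xi_{Q+J}\av{W_X^tW_Y^t}_{Q+J}=\Xi_{Q-J}
\Big\langle\int\tau(a,da')\,\tau'(b,db')\,e^{\beta I}\Big\rangle_{Q-J}.
\end{equation}

The kernels vanish outside $E_X^t\cap E_Y^t$. On this event let
$\ell=R+\max_{i,j}(\ell_{x_i},\ell_{y_j})<t$. Let $\delta_i$ and
$\delta'_j$ be the changes of the charge distribution in the individual
replacements. They have total charges $J_i$ and $J'_j$ and bounded
total variation, and they are supported within $\ell$ of $x_i$ and
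$y_j$. The short-range part of $I$ is $O(d^{-4})$. In the Coulomb part
we expand $v(r-r')$ to second order about $x_i-y_j$ and use
Eq.~(\ref{vchi}). This gives
\[
I=D(X,Y)+I_1+O(\ell^3\varepsilon(d)),\qquad|I_1|\le C\ell d^{-2},
\]
where $I_1$ collects the terms of first and second order. All the terms
on the right are bounded, so
\[
e^{\beta I}=e^{\beta D}(1+\beta I_1)+O(\ell^3\varepsilon(d)).
\]

Each term of $I_1$ is a constant times a moment of $\delta_i$ about
$x_i$ times a moment of $\delta_j'$ about $y_j$. At least one of the
two moments has order one or two. By Eq.~(\ref{K}), such a moment
integrates to zero against its own weight. The weights form a product,
and each has integral $1$. Hence $I_1$ integrates to zero, for every
configuration $(a,b,o)$.

There are at most six weights, so their total variation is at most
$C\ell^{12}$. The inner integral in Eq.~(\ref{exact}) is therefore
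\[
1_{E_X^t\cap E_Y^t}\left[e^{\beta D}+O(\ell^{15}\varepsilon(d))\right].
\]
By Eq.~(\ref{tails}) its average is $e^{\beta D}+O(\varepsilon(d))$.
This proves Eq.~(\ref{Pb}).\hfill$\square$

\end{document}
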